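\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quantum corrections for large polaron systems]{Quantum corrections to the energy\\ of large polaron systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Pekar--Tomasevich approximation to the ground state energy of $N$ Fr\"ohlich polarons is valid uniformly in $N$. For bosons the error is at most $CN\log(2+\tau)$ at every coupling constant $\alpha$, where $\tau$ measures the classical energy per particle and $C$ is universal. In the stable regime this is of order one per polaron, which is optimal. For fermions the relative error is $O(\alpha^{-1}\sqrt{\log\alpha})$, uniformly in $N$. The bounds hold for general interactions and cover the polaron gas at positive density. It follows that the large $N$ laws of the classical model, including the $N^{7/5}$ law in the neutral case, hold for the quantized field, and that the thermodynamic limit commutes with the strong coupling limit.
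\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the ground state energy of $N$ polarons, and the question of how much it changes when the quantized phonon field is replaced by a classical one. The Fr\"ohlich Hamiltonian \cite{F} is
\begin{equation}\label{eq:ham}
H^{(N)}_{U,\alpha}=\sum_{j=1}^N\left(-\Delta_j+\sqrt\alpha\,\phi(x_j)\right)+\alpha U\sum_{j<k}\frac1{|x_j-x_k|}+\cN
\end{equation}
in $L^2(\R^{3N})\otimes\mathcal F(L^2(\R^3))$. Here $\mathcal F$ is the bosonic Fock space, $\cN$ is the number operator, $\alpha>0$, $U\geq0$, and
$$
\phi(x)=a(v_x)+a^*(v_x)\,,\qquad v_x(k)=\frac{e^{-ik\cdot x}}{2\pi|k|}\,.
$$
The operator is defined through its quadratic form. We write $F^{(b)}_{U,\alpha}(N)$ and $F^{(f)}_{U,\alpha}(N)$ for its ground state energy on functions that are symmetric, respectively antisymmetric, in $x_1,\ldots,x_N$. Spin is suppressed. The bosonic energy is also the energy with no symmetry restriction.

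If the field is put in a coherent state and lengths are measured in units of $\alpha^{-1}$, one arrives at $\alpha^2$ times the Pekar--Tomasevich functional \cite{PT},
\begin{equation}\label{eq:pt}
\int_{\R^{3N}}\left(|\nabla\psi|^2+U\sum_{j<k}\frac{|\psi|^2}{|x_j-x_k|}\right)dx-D(\rho_\psi,\rho_\psi)\,.
\end{equation}
Here $\rho_\psi$ is the particle density, with $\int\rho_\psi=N$, and
$$
D(\rho,\rho)=\frac12\iint_{\R^3\times\R^3}\frac{\rho(x)\rho(x')}{|x-x'|}\,dx\,dx'\,.
$$
Let $E^{(b)}_U(N)$ and $E^{(f)}_U(N)$ be the infima of \eqref{eq:pt} over normalized symmetric and antisymmetric $\psi$. By the variational principle, $F_{U,\alpha}(N)\leq\alpha^2E_U(N)$ for either statistics. Attraction and repulsion balance at $U=1$, the neutral case. (This is $U=2\alpha$ in the notation of \cite{FLST}.)

We first summarize the known results for large $N$. In the classical model with $0<U<1$ the limits
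$$
e^{(b)}_U=\lim_{N\to\infty}N^{-3}E_U^{(b)}(N)\qquad\text{and}\qquad e^{(f)}_U=\lim_{N\to\infty}N^{-7/3}E_U^{(f)}(N)
$$
exist and are given by explicit variational problems \cite{BB,GM,BFL}. The energy is bounded below linearly in $N$ for $U>1$ \cite{FLST}, and for fermions also for $U=1$ \cite{GM}. For bosons with $U=1$, Benguria, Frank and Lieb \cite{BFL} proved that
\begin{equation}\label{eq:bfl}
-2^{2/5}A\leq\liminf_{N\to\infty}N^{-7/5}E_1^{(b)}(N)\leq\limsup_{N\to\infty}N^{-7/5}E_1^{(b)}(N)\leq-A\,,
\end{equation}
where $A>0$ is the constant in Dyson's formula for the charged Bose gas.

Less is known about \eqref{eq:ham}. For $U<1$ the order of magnitude of the energy was found in \cite{GM}. For $U>1$ a linear lower bound was proved in \cite{FLST}, with a constant that diverges as $U\to1$. Lower bounds in the neutral case were left open in \cite{FLST} and \cite{BFL}.

The two models have been compared in the limit $\alpha\to\infty$ at fixed $N$. For $N=1$ the leading order is due to Donsker and Varadhan \cite{DV}, and Lieb and Thomas \cite{LT} bounded the error by $C\alpha^{9/5}$. The true error is of order one. This was shown by Frank and Seiringer \cite{FS} for a confined polaron and by Brooks and Seiringer \cite{BS} and Mitrouskas, My\'sliwy and Seiringer \cite{MMS} in $\R^3$, through an analysis of the Hessian at Pekar's minimizer. The leading order for $N\geq2$ is treated in \cite{MS,AL,W,AH}, with errors such as $\alpha^{42/23}N^{82/30}$ \cite{AH}. These errors are much larger than the energy of a large stable system. Moreover, almost nothing is known about the minimizers of \eqref{eq:pt} for large $N$, so there is no Hessian to expand around.

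Our main result is a bound that is uniform in all parameters. Throughout the paper $C$ denotes a universal constant, whose value may change from line to line.

\begin{theorem}\label{main}
In the bosonic case, for all $N\geq1$, $\alpha>0$ and $U\geq0$,
\begin{equation}\label{eq:main}
0\leq\alpha^2E^{(b)}_U(N)-F^{(b)}_{U,\alpha}(N)\leq CN\log(2+\tau)\,,
\end{equation}
where $\tau=1+|E_U^{(b)}(N)|/N$.
\end{theorem}

The right side does not depend on $\alpha$. For $U>1$ it is at most a constant times $N$, and this cannot be improved in general. Indeed, for large $U$ there is no binding in either model \cite{FLST}. The difference in \eqref{eq:main} is then $N$ times the difference for one polaron, and the latter has a positive limit as $\alpha\to\infty$ \cite{BS,MMS}. Since $E_U(N)\leq NE_U(1)<0$, the theorem also gives
$$
1\leq\frac{F^{(b)}_{U,\alpha}(N)}{\alpha^2E_U^{(b)}(N)}\leq1+\frac C{\alpha^2}\qquad\text{for all}\ N,\ U\ \text{and}\ \alpha\,.
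$$

For fermions we obtain a weaker bound, which is again uniform in $N$. Its proof is in the appendix.

\begin{theorem}\label{main2}
In the fermionic case, for all $N\geq1$, $\alpha>0$ and $U\geq0$,
\begin{equation}\label{eq:main2}
0\leq\alpha^2E^{(f)}_U(N)-F^{(f)}_{U,\alpha}(N)\leq CN(1+\alpha)\,\tau^{1/4}\sqrt{\log\left((2+\alpha)\tau\right)}\,,
\end{equation}
where $\tau=1+|E_U^{(f)}(N)|/N$.
\end{theorem}

The two theorems transfer all the large $N$ results listed above to the quantized field.

\begin{corollary}\label{largen}
Let $\alpha>0$ be arbitrary.
\begin{enumerate}
\item If $0<U<1$, then $N^{-3}F^{(b)}_{U,\alpha}(N)\to\alpha^2e_U^{(b)}$ and $N^{-7/3}F^{(f)}_{U,\alpha}(N)\to\alpha^2e_U^{(f)}$ as $N\to\infty$.
\item If $U=1$, then $F^{(b)}_{1,\alpha}(N)=\alpha^2E_1^{(b)}(N)+O(N\log N)$, uniformly in $\alpha$. In particular, \eqref{eq:bfl} holds with $\alpha^{-2}F^{(b)}_{1,\alpha}(N)$ in place of $E_1^{(b)}(N)$.
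\item For fermions with $U\geq1$ and for bosons with $U>1$ the limit of $N^{-1}F_{U,\alpha}(N)$ exists and is finite. It differs from $\alpha^2\lim N^{-1}E_U(N)$ by at most $C(1+\alpha)\sqrt{\log(2+\alpha)}$ for fermions, and by at most $C\log(2+(U-1)^{-1})$ for bosons.
\end{enumerate}
\end{corollary}

Part (3) includes the thermodynamic limit for neutral fermions, which was asked for in \cite{BFL}. It also shows that the limits $N\to\infty$ and $\alpha\to\infty$ commute.

The proofs use very little about the Coulomb repulsion. Let $W$ be a real, permutation symmetric function on $\R^{3N}$ such that $|W|$ is infinitesimally form-bounded with respect to $-\Delta$. Fix the statistics. Let $F_{W,\alpha}$ be the ground state energy of \eqref{eq:ham} with the repulsion replaced by $\alpha^2W(\alpha x)$, and put
$$
E_W(\lambda)=\inf_{\|\psi\|=1}\left\{\int_{\R^{3N}}\left(\lambda|\nabla\psi|^2+W|\psi|^2\right)dx-D(\rho_\psi,\rho_\psi)\right\}\,.
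$$

\begin{theorem}\label{general}
Suppose that $\tau\geq1$ satisfies
\begin{equation}\label{eq:tau}
E_W(\lambda)\geq E_W(1)-\frac{N\tau}\lambda\qquad\text{for all}\ 0<\lambda\leq1\,.
\end{equation}
Then $\alpha^2E_W(1)-F_{W,\alpha}$ obeys the bounds \eqref{eq:main} for bosons and \eqref{eq:main2} for fermions.
\end{theorem}

For $W=U\sum_{j<k}|x_j-x_k|^{-1}$ scaling gives $E_W(\lambda)=E_W(1)/\lambda$. Hence Theorems \ref{main} and \ref{main2} are special cases of Theorem \ref{general}.

Another special case is the polaron gas. Let $U>1$ and $\rho_0>0$. Let $\sigma$ be equal to $\rho_0$ on a union of $N$ cells of a cubic lattice with cell volume $\rho_0^{-1}$, and zero elsewhere. A neutralizing background $\sigma$, screened by the medium, corresponds to
\begin{equation}\label{eq:gas}
W=U\sum_{j<k}|x_j-x_k|^{-1}-(U-1)\sum_{j=1}^N\left(\sigma*|\cdot|^{-1}\right)(x_j)\,.
\end{equation}

\begin{corollary}\label{gas}
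For \eqref{eq:gas} and either statistics, Theorem \ref{general} applies with $\tau=C(U^3/(U-1)+\rho_0^{2/3})$. In particular, the quantum correction to the energy per particle of the bosonic polaron gas is bounded independently of the volume and of $\alpha$.
\end{corollary}

\begin{remark}
We do not know whether \eqref{eq:main} holds for fermions, since our proof uses the positivity of the ground state. We also do not claim that the order $N\log N$ in Corollary \ref{largen}(2) is optimal, and we do not address the factor $2^{2/5}$ in \eqref{eq:bfl}, which is a question about the classical model.
\end{remark}

\section{Proof of Theorem \ref{main}}

We prove the bosonic part of Theorem \ref{general} and abbreviate $E=E_W(1)$.

\subsection{Outline}

After scaling, the phonons have frequency $\omega=\alpha^{-2}$, and we must show that their quantum nature lowers the energy by at most $C\omega N\log(2+\tau)$. The method of \cite{LT} keeps finitely many modes and loses $\omega$ for each of them. The number of modes required is a power of $\alpha$.

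We do not count modes. The ground state defines a stationary Markov process. Given its state at time $0$, the law of the particles at time $t$ provides a trial function for the classical problem. The self-attraction of this function is expressed by the autocorrelation of the density, which also determines the energy of the quantized field. Its kinetic energy exceeds that of the ground state by at most a multiple of the rate of entropy production. We average over times up to $\omega^{-1}$, so the cost is $\omega$ times the total entropy produced. That entropy is at most $CN\log(2+\tau)$, because the particles are self-trapped over such times. The outcome is a differential inequality in $\omega$.

Reducing correlations by conditioning, at a price measured in entropy, is a known device in the theory of mean-field approximations \cite{RT,BH}. The entropy estimates in parts (1) and (2) of Lemma \ref{entropy} go back to Nash \cite{N} and F\"ollmer \cite{Fo}.

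\subsection{Reduction to finitely many modes}\label{sec:reduction}

This subsection applies to both statistics. By scaling, $\alpha^{-2}F_{W,\alpha}$ is the ground state energy of
\begin{equation}\label{eq:scaled}
-\Delta_x+W+\omega_*\cN+\sqrt{\omega_*}\sum_{j=1}^N\phi(x_j)\,,\qquad\omega_*=\alpha^{-2}\,.
\end{equation}
By the bound of Lieb and Yamazaki \cite{LY}, a form core is spanned by products of functions in $C_c^\infty(\R^{3N})$ with states of finitely many phonons whose one-phonon wave functions have compact support. Fix a normalized vector $\Psi_0$ in this core. It suffices to bound its energy from below.

Let $\fh$ be the real Hilbert space of all $f\in L^2(\R^3)$ with $f(-k)=\overline{f(k)}$. The vector $\Psi_0$ is supported in $B^N$ for some open ball $B\subset\R^3$. It involves only the modes in a finite-dimensional space $\fk\subset\fh$ of compactly supported functions, which we are free to enlarge. Let $P$ be the orthogonal projection onto $\fk$ and put
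$$
g(x)=\sum_{j=1}^NPv_{x_j}\in\fk\,,\qquad x\in\R^{3N}\,.
$$
This function is well defined and bounded together with all its derivatives. Since $\|\int v_x\rho(x)\,dx\|^2=D(\rho,\rho)$, we have
\begin{equation}\label{eq:proj}
\left|\int_{\R^{3N}}g\,|\psi|^2\,dx\right|^2\leq D(\rho_\psi,\rho_\psi)\,.
\end{equation}

We identify the Fock space over $\fk$ with $L^2(\fk,\mu)$, where $\mu$ is the standard Gaussian measure. With $\eta\in\fk$ as the variable, $a=\nabla_\eta$ and $a+a^*=\eta$. For $\omega>0$ let
$$
H(\omega)=-\Delta_x+W(x)+\omega\cN+\sqrt\omega\,\eta\cdot g(x)\qquad\text{in}\ L^2(B^N\times\fk,dx\,d\mu)\,,
$$
with Dirichlet boundary conditions in $x$. The expectation of \eqref{eq:scaled} in $\Psi_0$ equals that of $H(\omega_*)$.

We now choose $\fk$. Fix $0\leq\chi\in C_c^\infty(\R^3)$ supported in the unit ball with $\|\chi\|=1$. For $R\geq1$ and $x\in\R^{3N}$ consider the smeared density
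$$
G_R(x)=R^{-2}\sum_{j=1}^N\chi\left((\,\cdot-x_j)/R\right)\in L^2(\R^3)\,,
$$
which we identify with its Fourier transform. Then $G_R(x)=A_R\sum_jv_{x_j}$, where $A_R$ is multiplication by $2\pi R|k|\widehat\chi(Rk)$. Thus $\|A_R\|\leq C$. As $\Lambda\to\infty$, $\|1_{\{|k|>\Lambda\}}A_Rv_y\|\to0$ uniformly in $R\geq1$ and $y\in\R^3$. For fixed $\Lambda$ the set $\{1_{\{|k|\leq\Lambda\}}v_y:y\in\overline B\}$ is compact in $\fh$. By taking first $\Lambda$ large, and then $\fk$ large among spaces of functions supported in $\{|k|\leq\Lambda\}$, we achieve
\begin{equation}\label{eq:choice}
\|G_R(x)-A_Rg(x)\|^2\leq\omega_*\qquad\text{for all}\ R\geq1\,,\ x\in B^N\,.
\end{equation}

The following rough bound is proved in the appendix.

\begin{lemma}\label{apriori}
For either statistics and $0<\omega\leq\tau$,
$$
H(\omega)\geq E-\tfrac14\Delta_x-CN\tau\,.
$$
\end{lemma}

\subsection{A differential inequality}

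From now on the particles are bosons. The operator $H(\omega)$, without any symmetry restriction, has compact resolvent and generates a positivity improving semigroup \cite[Sec.~XIII.12]{RS}. Its lowest eigenvalue is therefore simple and analytic in $\omega$, and the normalized eigenfunction $\Psi$ is positive and symmetric. We write this eigenvalue as
$$
E-\delta(\omega)\,.
$$
The main work lies in the proof of the next statement.

\begin{proposition}\label{ode}
The function $\delta$ is non-decreasing. If $\omega_*\leq\omega\leq\tau/2$ and $\delta(\omega)\geq0$, then
\begin{equation}\label{eq:ode}
\delta(\omega)\leq\tfrac23\,\omega\,\delta'(\omega)+C\omega N\log(2+\tau)\,.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general} for bosons, given Proposition \ref{ode}]
We have to show that $\delta(\omega_*)\leq C\omega_*N\log(2+\tau)$. Condition \eqref{eq:tau} remains true when $\tau$ is increased. So if $\omega_*\geq\tau/2$, the claim follows from Lemma \ref{apriori} with $2\omega_*$ in place of $\tau$.

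Let $\omega_*<\tau/2$. We may assume that $\delta(\omega_*)\geq0$, and then \eqref{eq:ode} holds on all of $[\omega_*,\tau/2]$. It can be written as
$$
\left(\omega^{-3/2}\delta\right)'\geq-C\omega^{-3/2}N\log(2+\tau)\,.
$$
We integrate and use $\delta(\tau/2)\leq CN\tau$, which follows from Lemma \ref{apriori}. This gives
$$
\delta(\omega_*)\leq C(\omega_*/\tau)^{3/2}N\tau+C\omega_*N\log(2+\tau)\leq C\omega_*N\log(2+\tau)\,,
$$
as required.
\end{proof}

\subsection{Proof of Proposition \ref{ode}}

\subsubsection{Step 1. The ground state process}

Let $\pi=\Psi^2\,dx\,d\mu$ and write $z=(x,\eta)$. Angular brackets denote expectations in $\Psi$. The operator
$$
\cL=\Psi^{-1}\left(H(\omega)-E+\delta\right)\Psi
$$
is self-adjoint and non-negative in $L^2(\pi)$. Its semigroup preserves positivity and constants, so it defines a stationary Markov process $Z_t$ with invariant law $\pi$. We denote the position of the particles by $X_t=(X_{t,1},\ldots,X_{t,N})$. Only the joint law of $Z_0$ and $Z_t$ will be used.

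A smooth function $f$ of $x$ alone lies in the domain of $\cL$, and
\begin{equation}\label{eq:generator}
\cL f=-\Delta f-b\cdot\nabla f\,,\qquad(f,\cL f)=\int|\nabla f|^2\,d\pi\,,\qquad b=\frac{2\nabla_x\Psi}\Psi\,.
\end{equation}
If $f$ takes values in a Hilbert space, let $S_f$ be the sum of the spectral measures of $\cL$ in the components of $f$. Then
\begin{equation}\label{eq:increment}
\E\|f(X_t)-f(X_0)\|^2=2\int(1-e^{-t\nu})\,dS_f(\nu)\,,\qquad\int\nu\,dS_f(\nu)=\int\|\nabla f\|^2\,d\pi\,.
\end{equation}
In particular,
\begin{equation}\label{eq:msd}
\E|X_{t,j}-X_{0,j}|^2\leq6t\,.
\end{equation}

We abbreviate $S=S_g$. Commuting $a$ through the eigenvalue equation gives $\Psi^{-1}a\Psi=-\sqrt\omega\,(\omega+\cL)^{-1}g$. Consequently,
$$
\omega\langle\cN\rangle=\int\frac{\omega^2}{(\omega+\nu)^2}\,dS\,,\qquad\sqrt\omega\,\langle\eta\cdot g\rangle=-2\int\frac\omega{\omega+\nu}\,dS\,.
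$$
By the Feynman--Hellmann formula,
\begin{equation}\label{eq:fh}
\delta'=\int\frac\nu{(\omega+\nu)^2}\,dS\geq0\,,
\end{equation}
which is the first assertion of the proposition. Adding up the terms in $\langle H(\omega)\rangle$ we also find
\begin{equation}\label{eq:energy}
\langle-\Delta_x+W\rangle-E=-\delta+\omega\delta'+\int\frac\omega{\omega+\nu}\,dS\,.
\end{equation}

For the rest of this section we assume that $\omega_*\leq\omega\leq\tau/2$ and $\delta=\delta(\omega)\geq0$. Lemma \ref{apriori} then implies
\begin{equation}\label{eq:kinetic}
\cB:=\int|b|^2\,d\pi=4\langle-\Delta_x\rangle\leq CN\tau\,.
\end{equation}

We measure the motion of the configuration, regarded as an unordered set, by
$$
\cM(t)=\E\sum_{i=1}^N\log\left(1+\sqrt\tau\,r_i(t)\right)\,,\qquad r_i(t)=\min_j|X_{t,i}-X_{0,j}|\,.
$$
By \eqref{eq:msd} and Jensen's inequality,
\begin{equation}\label{eq:crude}
\cM(t)\leq N\log\left(1+\sqrt{6\tau t}\right)\,.
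\end{equation}

\subsubsection{Step 2. Entropy production}

Let $0<\epsilon\leq\tau^{-1}$, and let $\gamma$ be the centered Gaussian density on $\R^{3N}$ with covariance $\epsilon$ times the identity. For $y\in\R^{3N}$ put $\gamma_y(x)=\gamma(y-x)$ and
$$
p_t(z,y)=\left(e^{-t\cL}\gamma_y\right)(z)\,.
$$
Thus $p_t(z,\cdot)$ is the density of $X_t+\sqrt\epsilon\,\zeta$ given $Z_0=z$, where $\zeta$ is an independent standard Gaussian vector. Let $q_t(z,y)$ be the average of $p_t(z,y)$ over all permutations of $y_1,\ldots,y_N$. We define the mean entropy and the mean Fisher information by
$$
h_q(t)=-\iint q_t\log q_t\,dy\,d\pi\,,\qquad J_q(t)=\iint\frac{|\nabla_yq_t|^2}{q_t}\,dy\,d\pi\,,
$$
and likewise $h_p$ and $J_p$.

\begin{lemma}\label{entropy}
For all $s,t>0$ the following bounds hold.
\begin{enumerate}
\item $J_q(t)\leq\cB+2h_q'(t)$, and the same for $p$.
\item $\int_s^{2s}J_q(t')\,dt'\leq2s\cB+3N\log4$.
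\item $h_q(t)-h_q(s)\leq\tau^{-1}J_q(s)+C\left(N+\cM(t)\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:generator}, for each $y$ the function $t\mapsto p_t(\cdot,y)$ is continuously differentiable with values in $L^2(\pi)$, and
$$
\partial_tp_t=\Delta_yp_t-\dv_y\mathbf j_t\,,\qquad\mathbf j_t(\cdot,y)=e^{-t\cL}(b\gamma_y)\,.
$$
The Schwarz inequality gives $|\mathbf j_t|^2\leq p_t\,e^{-t\cL}(|b|^2\gamma_y)$. Hence $\iint|\mathbf j_t|^2/p_t\,dy\,d\pi\leq\cB$. Since $X_t$ lies in the bounded set $B^N$, the function $p_t$ has Gaussian upper and lower bounds in $y$, and $\nabla_y\log p_t$ grows at most linearly, uniformly in $t$ and $z$. We may therefore differentiate $h_p$ and integrate by parts:
$$
h_p'=J_p-\iint\mathbf j_t\cdot\frac{\nabla_yp_t}{p_t}\,dy\,d\pi\geq\frac12J_p-\frac12\cB\,.
$$
The function $q_t$ solves the same equation with the symmetrized current. The bound on the current persists because $|\mathbf j|^2/p$ is jointly convex. So the argument applies to $q$ as well.

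(2) Let $d=3N$. Stam's inequality \cite{St} says that a probability density on $\R^d$ with entropy $h$ has Fisher information at least $2\pi ed\,e^{-2h/d}$. By Jensen's inequality the same relation holds between $h_p$ and $J_p$. By (1), the function $u(t)=h_p(t)+\cB t/2$ satisfies
$$
u'\geq\tfrac12J_p\geq\pi ed\,e^{-2u/d}\,,\qquad e^{2u(0)/d}=2\pi e\epsilon\,.
$$
Therefore $e^{2u(t)/d}\geq2\pi e(\epsilon+t)$. On the other hand, Gaussians maximize the entropy for a given second moment, and we can use \eqref{eq:msd}. Together,
$$
\frac d2\log\left(2\pi e(\epsilon+t)\right)-\frac{\cB t}2\leq h_p(t)\leq\frac d2\log\left(2\pi e(\epsilon+2t)\right)\,.
$$
Integrating (1) from $s$ to $2s$ now gives the claimed bound for $J_p$. By convexity, $J_q\leq J_p$.

(3) Divide $\R^3$ into cubes $Q$ of side length $\ell=\tau^{-1/2}$. For $y\in\R^{3N}$ let $n_Q(y)$ be the number of $y_i$ in $Q$, and let $n(y)=(n_Q(y))_Q$. Let $V(n)=\ell^{3N}N!/\prod_Qn_Q!$ be the volume of the set on which the occupation numbers equal $n$.

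Fix $z$ and write $q=q_t(z,\cdot)$. Let $\mathcal S_t(z)\geq0$ be the Shannon entropy of $n(y)$ when $y$ has law $q$. Let $\overline q$ be obtained by averaging $q$ over each product of $N$ cubes. Since $q$ is symmetric, $\overline q$ depends only on $n(y)$, and so
$$
-\int\overline q\log\overline q\,dy=\mathcal S_t(z)+\int q\log V(n(y))\,dy\,.
$$
By stationarity, the $\pi$-average of the last term does not depend on $t$. Moreover,
$$
0\leq\int q\log q\,dy-\int\overline q\log\overline q\,dy\leq\ell^2\int\frac{|\nabla q|^2}q\,dy\,.
$$
The upper bound is the logarithmic Sobolev inequality on each $3N$-dimensional cube. Its constant is independent of the dimension, as one sees by applying the Gaussian distribution function to each coordinate in the Gaussian inequality of \cite{Gr}. We use the lower bound at time $t$ and the upper bound at time $s$, and obtain
$$
h_q(t)-h_q(s)\leq\int\mathcal S_t\,d\pi+\ell^2J_q(s)\,.
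$$

It remains to estimate $\mathcal S_t(z)$ for $z=(x,\eta)$. Put
$$
m_Q=\sum_{j=1}^N\left(1+\dist(x_j,Q)/\ell\right)^{-4}\,,\qquad\text{so that}\qquad\sum_Qm_Q\leq CN\,.
$$
We compare the law of $n$ with that of independent geometric variables with means $m_Q$. Positivity of the relative entropy gives
$$
\mathcal S_t(z)\leq\sum_Q\log(1+m_Q)+\int q\sum_Qn_Q(y)\log\left(1+m_Q^{-1}\right)dy\,.
$$
If $y_i\in Q$, then $m_Q^{-1}\leq(1+\min_j|y_i-x_j|/\ell)^4$. The integrand is symmetric, so we may replace $q$ by $p_t(z,\cdot)$, that is, take $y=X_t+\sqrt\epsilon\,\zeta$. Since $\sqrt\epsilon\leq\ell$, this yields $\int\mathcal S_t\,d\pi\leq CN+4\cM(t)$.
\end{proof}

\subsubsection{Step 3. Comparison with the classical problem}

\begin{lemma}\label{compare}
For $0<\kappa\leq\tau$,
\begin{equation}\label{eq:compare}
\delta+\int\frac{(\kappa-\omega)\,\nu}{(\kappa+\nu)(\omega+\nu)}\,dS\leq\omega\delta'+C\kappa\left(N+\cM\left(\tfrac1{2\kappa}\right)\right)\,.
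\end{equation}
\end{lemma}

\begin{proof}
Let
$$
\Gamma(t)=\int\left|e^{-t\cL}g\right|^2d\pi=\int e^{-2t\nu}\,dS\,.
$$
We use the symmetric function $\sqrt{q_t(z,\cdot)}$ as a trial function for $E_W(\lambda)$, apply \eqref{eq:proj}, and average over $z$. The result is
\begin{equation}\label{eq:trial}
\Gamma(t)\leq\frac\lambda4J_q(t)+\langle W\rangle-E_W(\lambda)+o(1)\,,
\end{equation}
where $o(1)\to0$ as $\epsilon\to0$, uniformly in $t$ and $\lambda$.

To justify the error term, note first that $\int g\,q_t\,dy=e^{-t\cL}(g*\gamma)$ and that $g*\gamma\to g$ uniformly. Second, $\int q_t\,d\pi=\varrho*\gamma$ with $\varrho=\int\Psi^2d\mu$. The functions $\sqrt{\varrho*\gamma}$ are bounded in $H^1$ and converge to $\sqrt\varrho$ in $L^2$. Since $|W|$ is infinitesimally form-bounded, $\int W\,(\varrho*\gamma)\,dy\to\langle W\rangle$.

Let $t_2=1/(2\kappa)$. By Lemma \ref{entropy}(2) and \eqref{eq:kinetic} there is a time $t_1$, possibly depending on $\epsilon$, with
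$$
\frac1{4\tau}\leq t_1\leq\frac1{2\tau}\leq t_2\qquad\text{and}\qquad J_q(t_1)\leq CN\tau\,.
$$
In \eqref{eq:trial} we take $\lambda=1$ for $t\geq t_1$. For $t<t_1$ we take $\lambda=\sqrt{t/t_1}$ and use \eqref{eq:tau}. Then
\begin{align*}
\int_0^{t_2}\Gamma\,dt\leq{}&t_2\left(\langle W\rangle-E+o(1)\right)+2N\tau t_1\\
&+\frac14\int_0^{t_1}\sqrt{t/t_1}\,J_q\,dt+\frac14\int_{t_1}^{t_2}J_q\,dt\,.
\end{align*}
Applying Lemma \ref{entropy}(2) on the intervals $[2^{-k-1}t_1,2^{-k}t_1]$, $k\geq0$, we see that the first integral on the right is at most $C(t_1\cB+N)\leq CN$. By parts (1) and (3) of that lemma,
$$
\frac14\int_{t_1}^{t_2}J_q\,dt\leq\frac{t_2\cB}4+\frac{h_q(t_2)-h_q(t_1)}2\leq t_2\langle-\Delta_x\rangle+C\left(N+\cM(t_2)\right)\,.
$$
Finally, $(1-e^{-s})/s\geq1/(1+s)$ for $s>0$, so that
$$
\frac1{t_2}\int_0^{t_2}\Gamma\,dt\geq\int\frac\kappa{\kappa+\nu}\,dS\,.
$$
We combine these bounds and let $\epsilon\to0$, which gives
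$$
\int\frac\kappa{\kappa+\nu}\,dS\leq\langle-\Delta_x+W\rangle-E+C\kappa\left(N+\cM(t_2)\right)\,.
$$
In view of \eqref{eq:energy}, this is \eqref{eq:compare}.
\end{proof}

Take $\kappa=2\omega$ in the lemma. By \eqref{eq:fh} the integral in \eqref{eq:compare} is then at least $\omega\delta'/2$. Hence
\begin{equation}\label{eq:half}
\delta\leq\tfrac12\,\omega\delta'+C\omega\left(N+\cM\left(\tfrac1{4\omega}\right)\right)\,.
\end{equation}
Together with \eqref{eq:crude}, this would prove the proposition with $\log(2+\tau/\omega)$ in place of $\log(2+\tau)$. The last step removes the dependence on $\omega$.

\subsubsection{Step 4. Self-trapping}

A free particle would move a distance $\omega^{-1/2}$ in the time $1/(4\omega)$. We show that most particles are instead found near a point that was occupied at time $0$. The reason is that \eqref{eq:compare}, with a larger $\kappa$, limits the fluctuations of the density.

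\begin{lemma}\label{trapping}
If $\omega\leq1/16$, then
$$
\cM\left(\tfrac1{4\omega}\right)\leq CN\log(2+\tau)+C\sqrt\omega\,\delta'\,.
$$
\end{lemma}

\begin{proof}
Let $t=1/(4\omega)$, and let $N_R$ be the expected number of indices $i$ with $r_i(t)>2R$. Since $1+\sqrt\tau\,r\leq(1+2\sqrt\tau)\max\{1,r/2\}$,
\begin{equation}\label{eq:layers}
\cM(t)\leq N\log\left(1+2\sqrt\tau\right)+\int_1^\infty N_R\,\frac{dR}R\,.
\end{equation}
By \eqref{eq:msd}, $N_R\leq N/(\omega R^2)$. So the range $R\geq\omega^{-1/2}$ contributes at most $N$.

Now let $1\leq R\leq\omega^{-1/2}$. If $r_i(t)>2R$, then the function $G_R(X_0)$ vanishes on the ball of radius $R$ around $X_{t,i}$. Since $\chi\geq0$ and $\|\chi\|=1$, each such $i$ contributes at least $R^{-1}$ to $\|G_R(X_t)-G_R(X_0)\|^2$. By \eqref{eq:increment},
\begin{equation}\label{eq:nr}
\frac{N_R}R\leq2\int(1-e^{-t\nu})\,dS_{G_R}\leq4\int\frac\nu{\omega+\nu}\,dS_{G_R}\,.
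\end{equation}
Put $\kappa=R^{-3/2}$, so that $2\omega\leq\omega^{3/4}\leq\kappa\leq1\leq\tau$. We split
$$
\frac\nu{\omega+\nu}\leq\theta(\nu)+\frac\nu\kappa\,,\qquad\theta(\nu)=\frac{\kappa\nu}{(\kappa+\nu)(\omega+\nu)}\leq1\,.
$$
For the second term, \eqref{eq:increment} gives
$$
\kappa^{-1}\int\nu\,dS_{G_R}=\kappa^{-1}NR^{-3}\|\nabla\chi\|^2\leq C\kappa N\,.
$$
For the first term we use \eqref{eq:choice}, the bound $\|A_R\|\leq C$, and the fact that $A_R$ commutes with $\theta(\cL)$. Thus
$$
\int\theta\,dS_{G_R}\leq C\int\theta\,dS+2\omega_*\leq C\omega\delta'+C\kappa N\log(2+\tau/\kappa)\,.
$$
The last inequality follows from \eqref{eq:compare} and \eqref{eq:crude}, since $\delta\geq0$, $\kappa\leq2(\kappa-\omega)$ and $\omega_*\leq\kappa$. Inserting both bounds into \eqref{eq:nr}, we find
$$
\frac{N_R}R\leq C\omega\delta'+CNR^{-3/2}\log\left(2+\tau R^{3/2}\right)\,.
$$
The integral of the right side over $1\leq R\leq\omega^{-1/2}$ is at most $C\sqrt\omega\,\delta'+CN\log(2+\tau)$. The lemma now follows from \eqref{eq:layers}.
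\end{proof}

We can now finish the argument. By Lemma \ref{trapping} and \eqref{eq:half},
$$
\delta\leq\left(\tfrac12+C\sqrt\omega\right)\omega\delta'+C\omega N\log(2+\tau)\qquad\text{if}\ \omega\leq1/16\,.
$$
This implies \eqref{eq:ode} for $\omega\leq\omega_0$, where $\omega_0>0$ is a universal constant. For $\omega\geq\omega_0$, \eqref{eq:ode} follows directly from \eqref{eq:half} and \eqref{eq:crude}. Proposition \ref{ode} is proved, and with it Theorem \ref{main}.\qed

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{largen}]
In (1) we have $\tau=O(N^2)$ for bosons and $\tau=O(N^{4/3})$ for fermions. The errors are therefore $O(N\log N)$ and $O(N^{4/3}\sqrt{\log N})$. In (2) we have $\tau=O(N^{2/5})$ by \eqref{eq:bfl}.

In (3) we have $\tau\leq C$ for fermions \cite{GM} and $\tau\leq C(1+(U-1)^{-1})$ for bosons \cite[Cor.~1]{FLST}. Theorems \ref{main} and \ref{main2} give a lower bound on $F_{U,\alpha}(N)$ that is linear in $N$. Both $F_{U,\alpha}(N)$ and $E_U(N)$ are subadditive in $N$ \cite{GM,FLST}, so the limits exist. We then divide \eqref{eq:main} and \eqref{eq:main2} by $N$ and let $N\to\infty$.
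\end{proof}

\begin{proof}[Proof of Corollary \ref{gas}]
Write $\rho=\rho_\psi$, and let $w$ be the expectation of $\sum_{j<k}|x_j-x_k|^{-1}$. After adding the constant $(U-1)D(\sigma,\sigma)$, the functional that defines $E_W(\lambda)$ becomes
\begin{equation}\label{eq:gasfunctional}
\lambda\|\nabla\psi\|^2+U\left(w-D(\rho,\rho)\right)+(U-1)D(\rho-\sigma,\rho-\sigma)\,.
\end{equation}
We have $w-D(\rho,\rho)\geq-1.68\int\rho^{4/3}$ by the Lieb--Oxford inequality \cite{LO}, and $\|\nabla\psi\|\geq\|\nabla\sqrt\rho\|$ by \cite{HO}. As in \cite{Li}, integration by parts against the potential of $\rho-\sigma$ gives
$$
4\pi\int\sqrt\rho\,(\rho-\sigma)\,dx\leq\|\nabla\sqrt\rho\|\,\sqrt{8\pi D(\rho-\sigma,\rho-\sigma)}\,.
$$
Since $\int\sqrt\rho\,\sigma\leq N\sqrt{\rho_0}$, the expression \eqref{eq:gasfunctional} is bounded below by
\begin{align*}
&\sqrt{8\pi\lambda(U-1)}\left(\int\rho^{3/2}dx-N\sqrt{\rho_0}\right)-1.68\,U\int\rho^{4/3}dx\\
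&\qquad\geq-CN\left(\frac{U^3}{\lambda(U-1)}+\sqrt{U\rho_0}\right)\,.
\end{align*}

For an upper bound at $\lambda=1$, place a translate of one smooth orbital in each cell and symmetrize or antisymmetrize. Then $\|\nabla\psi\|^2\leq CN\rho_0^{2/3}$ and $w\leq D(\rho,\rho)$. The function $\rho-\sigma$ has mean zero in each cell, so $D(\rho-\sigma,\rho-\sigma)\leq CN\rho_0^{1/3}$ by Poincar\'e's inequality. Both $U\rho_0^{1/3}$ and $\sqrt{U\rho_0}$ are at most $U^2+\rho_0^{2/3}$. Hence \eqref{eq:tau} holds with the stated $\tau$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{main2}}

We work in the setting of Subsection \ref{sec:reduction}, with either statistics. The idea is to write the field as a vacuum fluctuation plus a shift. The phonon energy pays for the shift with exactly the classical constant, and the vacuum fluctuation acts as a weak random potential. This is a quantum version of the Gaussian width bounds of Vitale \cite{V} and Eldan \cite{El}. Both Lemma \ref{apriori} and Theorem \ref{main2} follow from the next estimate.

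\begin{lemma}\label{gauss}
Let $\omega>0$, $0<\lambda\leq1$ and $L\geq\tau^{-1/2}$. Let $\Psi$ be a normalized function in the form domain of $H(\omega)$ with the given statistics, and put $T=\|\nabla_x\Psi\|^2$. Then
\begin{align*}
(\Psi,H(\omega)\Psi)-(1-\lambda)T\geq{}&E_W(\lambda)-CNL^{-2}\\
&-C\tau^{-1/4}\sqrt{\omega\log(2+L\sqrt\tau)\,N(T+N\tau)}\,.
\end{align*}
\end{lemma}

\begin{proof}
Write $H_\lambda=H(\omega)+(1-\lambda)\Delta_x$.

\emph{Localization.} For $y\in\R^{3N}$ let
$$
\Theta_y(x)=\prod_{j=1}^NL^{-3/2}\chi\left((x_j-y_j)/L\right)\,,
$$
and let $\overline\Theta_y\geq0$ be such that $\overline\Theta_y^2$ is the average of $\Theta_y^2$ over the permutations of $x_1,\ldots,x_N$. Then $\int\overline\Theta_y^2\,dy=1$, and by the Schwarz inequality
$$
\int|\nabla_x\overline\Theta_y|^2\,dy\leq\int|\nabla_x\Theta_y|^2\,dy\leq CNL^{-2}\,.
$$
Since $|\Psi|^2$ is symmetric, $w_y:=\|\overline\Theta_y\Psi\|^2=\|\Theta_y\Psi\|^2$, and $\int w_y\,dy=1$. For $w_y>0$ put
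$$
\Psi_y=w_y^{-1/2}\,\overline\Theta_y\Psi\qquad\text{and}\qquad T_y=w_y^{-1}\|\nabla_x(\Theta_y\Psi)\|^2\,.
$$
The function $\Psi_y$ has the same statistics as $\Psi$. The IMS formula gives
\begin{equation}\label{eq:ims}
\begin{split}
\int w_y\,(\Psi_y,H_\lambda\Psi_y)\,dy&\leq(\Psi,H_\lambda\Psi)+CNL^{-2}\,,\\
\int w_yT_y\,dy&\leq T+CN\tau\,.
\end{split}
\end{equation}

\emph{Coupling with the vacuum.} Fix $y$ and let $f(\eta)=\int|\Psi_y(x,\eta)|^2dx$. We use Talagrand's transportation inequality \cite{T} and the logarithmic Sobolev inequality \cite{Gr}. They provide random vectors $\eta$ and $\xi$ in $\fk$, with laws $f\,d\mu$ and $\mu$, such that
$$
\E|\eta-\xi|^2\leq2\int f\log f\,d\mu\leq4\int|\nabla\sqrt f|^2\,d\mu\leq4(\Psi_y,\cN\Psi_y)\,.
$$
Let $\psi_\eta=f(\eta)^{-1/2}\Psi_y(\cdot,\eta)$ and $g_\eta=\int g|\psi_\eta|^2dx$. We have
$$
\sqrt\omega\,(\eta-\xi)\cdot g_\eta+\frac\omega4|\eta-\xi|^2\geq-|g_\eta|^2\,.
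$$
Together with \eqref{eq:proj}, this implies
\begin{equation}\label{eq:coupling}
\begin{split}
(\Psi_y,H_\lambda\Psi_y)&\geq\E\left[(\psi_\eta,(-\lambda\Delta+W)\psi_\eta)-|g_\eta|^2+\sqrt\omega\,\xi\cdot g_\eta\right]\\
&\geq E_W(\lambda)+\sqrt\omega\,\E\,\xi\cdot g_\eta\,.
\end{split}
\end{equation}

\emph{The random potential.} Let $u_j^2$ be the $j$-th marginal of the probability density proportional to $|\Theta_y\Psi(\cdot,\eta)|^2$. The symmetrization of this density is $|\psi_\eta|^2$, and therefore
$$
\xi\cdot g_\eta=\sum_{j=1}^N\int_{\R^3}(\xi,v_x)\,u_j(x)^2\,dx\,.
$$
Each $u_j$ is normalized and supported in the ball $B_j$ of radius $L$ around $y_j$. By the Schwarz inequality, as in \cite{HO}, $\E\sum_j\|\nabla u_j\|^2\leq T_y$.

Put $K=\sqrt\tau$ and decompose $(\xi,v_x)=\xi_0(x)+\dv\xi_1(x)$, where
$$
\xi_0(x)=\left(\xi,1_{\{|k|\leq K\}}v_x\right)\,,\qquad\xi_1(x)=\left(\xi,1_{\{|k|>K\}}\,ik|k|^{-2}v_x\right)\,.
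$$
These are smooth centered Gaussian fields. Using $\E(\xi,u)^2\leq\|u\|^2$ for $u\in\fh$ and integrating in $k$, we find, with $s_0=K$ and $s_1=K^{-1}$,
$$
\E|\xi_m(x)|^2\leq Cs_m\,,\qquad\E|\xi_m(x)-\xi_m(x')|^2\leq Cs_mK|x-x'|\,,\qquad m=0,1\,.
$$
Thus, in the metric defined by the increments of $\xi_m$, the ball $B_j$ can be covered by $(1+CKL/r^2)^3$ sets of diameter $r\sqrt{s_m}$. Dudley's entropy bound and Gaussian concentration \cite[Chs.~5 and 13]{BLM} then give
$$
\E\sup_{B_j}|\xi_m|^2\leq Cs_m\log(2+KL)\,.
$$
After an integration by parts,
$$
|\xi\cdot g_\eta|\leq\sum_{j=1}^N\left(\sup_{B_j}|\xi_0|+2\|\nabla u_j\|\sup_{B_j}|\xi_1|\right)\,.
$$
Hence, by the Schwarz inequality,
$$
\E|\xi\cdot g_\eta|\leq C\sqrt{\log(2+KL)}\left(N\sqrt K+\sqrt{NT_y/K}\right)\,.
$$
We insert this into \eqref{eq:coupling} and integrate against $w_y\,dy$. The lemma follows from \eqref{eq:ims} and Jensen's inequality.
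\end{proof}

\begin{proof}[Proof of Lemma \ref{apriori}]
Take $\lambda=1/2$ and $L=\tau^{-1/2}$ in Lemma \ref{gauss}. By \eqref{eq:tau}, $E_W(1/2)\geq E-2N\tau$. Since $\omega\leq\tau$ and $\tau\geq1$, the last term in the lemma is at most
$$
C\sqrt{N\tau(T+N\tau)}\leq\tfrac14T+CN\tau\,.
$$
Therefore $(\Psi,H(\omega)\Psi)\geq E+T/4-CN\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} for fermions]
Let $\Psi_0$ be as in Subsection \ref{sec:reduction}. We may assume that $(\Psi_0,H(\omega_*)\Psi_0)\leq E$.

If $\omega_*>\tau$, then Lemma \ref{apriori}, with $\omega_*$ in place of $\tau$, gives
$$
(\Psi_0,H(\omega_*)\Psi_0)\geq E-CN\omega_*\,.
$$
If $\omega_*\leq\tau$, the same lemma shows that $\|\nabla_x\Psi_0\|^2\leq CN\tau$. We apply Lemma \ref{gauss} with $\lambda=1$ and $L^{-2}=\sqrt{\omega_*}\,\tau^{1/4}\leq\tau$, and obtain
$$
(\Psi_0,H(\omega_*)\Psi_0)\geq E-CN\sqrt{\omega_*}\,\tau^{1/4}\sqrt{\log\left(2+\tau^{3/8}\omega_*^{-1/4}\right)}\,.
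$$
In either case, multiplication by $\alpha^2=\omega_*^{-1}$ gives the bound \eqref{eq:main2}. This also proves Theorem \ref{main2}.
\end{proof}

\begin{thebibliography}{FLST}

\bibitem[AH]{AH} I. Anapolitanos and M. Hott, \emph{The Lieb--Thomas strategy for strongly coupled fermionic multipolarons with general external fields}. arXiv:1601.05272.

\bibitem[AL]{AL} I. Anapolitanos and B. Landon, \emph{The ground state energy of the multi-polaron in the strong coupling limit}. Lett. Math. Phys. \textbf{103} (2013), 1347--1366.

\bibitem[BB]{BB} R. D. Benguria and G. A. Bley, \emph{Exact asymptotic behavior of the Pekar--Tomasevich functional}. J. Math. Phys. \textbf{52} (2011), 052110.

\bibitem[BFL]{BFL} R. D. Benguria, R. L. Frank and E. H. Lieb, \emph{Ground state energy of large polaron systems}. J. Math. Phys. \textbf{56} (2015), 021901; arXiv:1409.5415.

\bibitem[BLM]{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}. Oxford University Press, 2013.

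\bibitem[BH]{BH} F. G. S. L. Brand\~ao and A. W. Harrow, \emph{Product-state approximations to quantum states}. Comm. Math. Phys. \textbf{342} (2016), 47--80.

\bibitem[BS]{BS} M. Brooks and R. Seiringer, \emph{The Fr\"ohlich polaron at strong coupling: Part I. The quantum correction to the classical energy}. Comm. Math. Phys. \textbf{404} (2023), 287--337.

\bibitem[DV]{DV} M. D. Donsker and S. R. S. Varadhan, \emph{Asymptotics for the polaron}. Comm. Pure Appl. Math. \textbf{36} (1983), 505--528.

\bibitem[El]{El} R. Eldan, \emph{Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations}. Geom. Funct. Anal. \textbf{28} (2018), 1548--1596.

\bibitem[F\"o]{Fo} H. F\"ollmer, \emph{Time reversal on Wiener space}. Lecture Notes in Math. \textbf{1158}, Springer, 1986, 119--129.

\bibitem[FLST]{FLST} R. L. Frank, E. H. Lieb, R. Seiringer and L. E. Thomas, \emph{Stability and absence of binding for multi-polaron systems}. Publ. Math. IH\'ES \textbf{113} (2011), 39--67.

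\bibitem[FS]{FS} R. L. Frank and R. Seiringer, \emph{Quantum corrections to the Pekar asymptotics of a strongly coupled polaron}. Comm. Pure Appl. Math. \textbf{74} (2021), 544--588.

\bibitem[Fr]{F} H. Fr\"ohlich, \emph{Theory of electrical breakdown in ionic crystals}. Proc. Roy. Soc. London A \textbf{160} (1937), 230--241.

\bibitem[GM]{GM} M. Griesemer and J. S. M\o ller, \emph{Bounds on the minimal energy of translation invariant $N$-polaron systems}. Comm. Math. Phys. \textbf{297} (2010), 283--297.

\bibitem[Gr]{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}. Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem[HO]{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}. Phys. Rev. A \textbf{16} (1977), 1782--1785.

\bibitem[LO]{LO} E. H. Lieb and S. Oxford, \emph{Improved lower bound on the indirect Coulomb energy}. Int. J. Quantum Chem. \textbf{19} (1981), 427--439.

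\bibitem[LT]{LT} E. H. Lieb and L. E. Thomas, \emph{Exact ground state energy of the strong-coupling polaron}. Comm. Math. Phys. \textbf{183} (1997), 511--519.

\bibitem[LY]{LY} E. H. Lieb and K. Yamazaki, \emph{Ground-state energy and effective mass of the polaron}. Phys. Rev. \textbf{111} (1958), 728--733.

\bibitem[Li]{Li} P.-L. Lions, \emph{Solutions of Hartree--Fock equations for Coulomb systems}. Comm. Math. Phys. \textbf{109} (1987), 33--97.

\bibitem[MMS]{MMS} D. Mitrouskas, K. My\'sliwy and R. Seiringer, \emph{Optimal parabolic upper bound for the energy-momentum relation of a strongly coupled polaron}. Forum Math. Sigma \textbf{11} (2023), e49.

\bibitem[MS]{MS} T. Miyao and H. Spohn, \emph{The bipolaron in the strong coupling limit}. Ann. Henri Poincar\'e \textbf{8} (2007), 1333--1370.

\bibitem[Na]{N} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}. Amer. J. Math. \textbf{80} (1958), 931--954.

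\bibitem[PT]{PT} S. I. Pekar and O. F. Tomasevich, \emph{Theory of F centers}. Zh. Eksp. Teor. Fiz. \textbf{21} (1951), 1218--1222.

\bibitem[RT]{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}. Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms (2012), 373--387.

\bibitem[RS]{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics IV}. Academic Press, 1978.

\bibitem[St]{St} A. J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}. Information and Control \textbf{2} (1959), 101--112.

\bibitem[Ta]{T} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}. Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\bibitem[Vi]{V} R. A. Vitale, \emph{The Wills functional and Gaussian processes}. Ann. Probab. \textbf{24} (1996), 2172--2178.

\bibitem[We]{W} D. Wellig, \emph{On the strong coupling limit of many-polaron systems in electromagnetic fields}. arXiv:1308.5118.

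\end{thebibliography}

\end{document}
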